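\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\ccp}{\textsc{Closed Chain in a Convex Polygon}}
\newcommand{\exch}{\textsc{Zone Exchange}}
\newcommand{\Conf}{\mathcal{C}}

\title{Moving a Closed Chain in a Convex Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A chain is a path or a cycle of rigid links, which turn freely about their joints and may cross. Given two configurations of a chain in a region of the plane, we want to know whether one can be moved to the other without leaving the region. The problem is PSPACE-hard among polygonal obstacles. In convex regions, only positive results have been obtained, starting with the algorithm of Hopcroft, Joseph and Whitesides (1985) for an arm in a disk. It has remained open whether convexity alone makes the problem tractable.

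We show that it does not, unless P${}={}$PSPACE. Moving a closed chain is PSPACE-complete: (i) in convex polygons, even with only eight distinct link lengths; (ii) in convex polygons arbitrarily close to any prescribed convex body; (iii) in one fixed convex region, bounded by three circular arcs and five segments. The case of open chains remains open.
\end{abstract}

\section{Introduction}

A linkage is a graph whose edges, called \emph{links}, have prescribed lengths, and whose vertices are called \emph{joints}. It is an \emph{open chain} (or an arm) if the graph is a path, and a \emph{closed chain} if the graph is a cycle. A \emph{configuration} in a region $K\subseteq\mathbb{R}^2$ is a straight-line drawing in $K$ that respects the lengths, and a \emph{motion} is a continuous path of configurations. The basic algorithmic question is whether two given configurations are joined by a motion. We refer to~\cite{CD17,Whi01} for surveys.

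Throughout the paper, links may cross, regions are closed, and no joint of our chains is anchored. All lengths and coordinates in the input are rational. Note that a configuration lies in a convex region as soon as its joints do.

Hopcroft, Joseph and Whitesides~\cite{HJW84} proved that moving a general planar linkage is PSPACE-hard. Chains are much simpler. In the whole plane, all configurations of an open chain are connected. Lenhart and Whitesides~\cite{LW95} showed that those of a closed chain form at most two components, and gave a linear-time algorithm. Obstacles make chains hard again: moving an arm is NP-hard among a few segments~\cite{HJW85}, and PSPACE-hard among polygonal obstacles, as shown by Joseph and Plantinga~\cite{JP85}.

In convex regions, the known results go the other way. Hopcroft, Joseph and Whitesides~\cite{HJW85} gave a polynomial algorithm for an arm in a disk, later improved by Kantabutra and Kosaraju~\cite{KK86}. Kantabutra~\cite{Kan92,Kan97} dealt with arms with short links in a square. Van Kreveld, Snoeyink and Whitesides~\cite{KSW96} studied how to fold arms with equal links in an equilateral triangle. Whitesides and Pei~\cite{WP96} solved the reachability problem for an arm in a convex polygon with no acute angle whose sides are longer than the links. The model in which links may not cross behaves differently, see~\cite{AKRW04} for reconfiguration and~\cite{DHNS26} for recent work on realization in polygonal domains.

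\paragraph*{Our contribution.}
These results leave open whether chains can be moved efficiently in every convex region. As far as we know, not even NP-hardness was known for chains, open or closed, in a convex region. We answer the question in the negative, using closed chains.

\begin{theorem}\label{th:polygon}
The following problem is PSPACE-complete, even if the chain has at most eight distinct link lengths.
\begin{quote}
\ccp{}\\
\textbf{Input:} A convex polygon $P$, a closed chain, two configurations of the chain in $P$.\\
\textbf{Output:} YES if and only if a motion in $P$ joins the two configurations.
\end{quote}
\end{theorem}

It does not help to know that the polygon is almost a disk, a square or a triangle.

\begin{theorem}\label{th:dense}
For every convex body $C\subseteq\mathbb{R}^2$ and every $\varepsilon>0$, Theorem~\ref{th:polygon} remains true for polygons at Hausdorff distance at most $\varepsilon$ from $C$.
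\end{theorem}

The region need not even be part of the input.

\begin{theorem}\label{th:fixed}
There is a convex region $K_0$, bounded by three arcs of a circle and five segments, such that it is PSPACE-complete to decide whether two configurations of a closed chain are joined by a motion in $K_0$.
\end{theorem}

In all three cases the configurations form a semi-algebraic set with a description of polynomial size. Canny~\cite{Can88} proved that one can decide in PSPACE whether two points lie in the same component of such a set. So only hardness has to be proved.

The idea is as follows. In a region close to the unit disk, a link of length $2$ is almost a diameter, so its ends are held against the boundary. If every other link has length $2$, the chain can do little more than rotate. A very short link then lies along the boundary in one of two directions, and stores a bit. As in the ruler folding reduction of~\cite{HJW85}, these bits define a signed sum. The sum cannot change, since the chain is closed. Finally, small bumps on the boundary allow chosen bits to change when the rotation reaches chosen angles.

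Section~\ref{sec:exchange} introduces the combinatorial problem behind this mechanism, and Section~\ref{sec:chain} builds the chain. Theorems~\ref{th:polygon} and~\ref{th:dense} are proved in Section~\ref{sec:polygon}, and Theorem~\ref{th:fixed} in Section~\ref{sec:fixed}.

The proof uses the closing of the chain in an essential way, and we do not settle the case of arms.

\begin{question}
Can one decide in polynomial time whether two configurations of an open chain are joined by a motion in a given convex polygon?
\end{question}

\section{Exchanges in zones}\label{sec:exchange}

In this section we prove that two special cases of the following problem are hard. Let $A$ be a $d\times n$ matrix with entries in $\{0,\ldots,4\}$ and no zero column. The elements of $\{1,\ldots,n\}$ are called \emph{items}. We are given sets of items $Z_1,\ldots,Z_m$, called \emph{zones}, and two vectors $x^0,x^1\in\{0,1\}^n$ with $Ax^0=Ax^1$. A \emph{solution} is a vector $x\in\{0,1\}^n$ with $Ax=Ax^0$. An \emph{exchange} replaces a solution by another one that differs from it only inside one zone.

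\begin{quote}
\exch{}\\
\textbf{Input:} $A$, the zones $Z_1,\ldots,Z_m$, and $x^0,x^1$.\\
\textbf{Output:} YES if and only if a sequence of exchanges transforms $x^0$ into $x^1$.
\end{quote}

We start from constraint logic. Consider a simple cubic graph in which the three edge weights at each vertex are $2,2,2$ or $2,1,1$. An orientation is legal if every vertex receives weight at least $2$. Hearn and Demaine~\cite{HD05} proved that it is PSPACE-complete to decide whether two legal orientations are connected by single edge reversals through legal orientations.

Take one variable for each edge. Legality at a vertex of the first type is a clause of size $3$. At a vertex of the second type it is two clauses of size $2$, each made of the heavy edge and one light edge. We obtain a formula $F$ whose clauses have at most three literals, on distinct variables, and in which each literal occurs once or twice. It is PSPACE-hard to decide whether two satisfying assignments $f^0,f^1$ of such a formula are \emph{connected}, that is, joined by flips of single variables through satisfying assignments.

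The first lemma is a variant of the split-and-merge reduction of Cardinal et al.~\cite{CDEHW20} for subset sums. Zones allow us to keep the weights bounded.

\begin{lemma}\label{lem:onerow}
\exch{} is PSPACE-hard when $d=1$.
\end{lemma}

\begin{proof}
We view a vector $x$ as a set of selected items, and the entries of $A$ as weights. Let $v$ be a variable of $F$, and say that $v$ occurs in the clauses $C_1,\ldots,C_p$ and $\neg v$ in the clauses $C_{-1},\ldots,C_{-q}$, where $p,q\in\{1,2\}$.
\begin{itemize}
\item For $-q\le k\le p$, create an item $(v,k)$ of weight $4-|k|$. It \emph{supports} $C_1,\ldots,C_k$ if $k>0$, it supports $C_{-1},\ldots,C_k$ if $k<0$, and it supports nothing if $k=0$.
\item For each clause, create two \emph{spare} items of weight $1$.
\item For each $k\neq0$ and each spare item $s$ of $C_k$, create the zone $\{(v,k'),(v,k),s\}$, where $k'$ is the integer next to $k$ with $|k'|=|k|-1$.
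\end{itemize}
The weights in a zone are $4,3,1$ or $3,2,1$. So the only exchange in this zone replaces $(v,k')$ by $(v,k)$ and $s$, or conversely.

Call a selection \emph{proper} if it has exactly one item $(v,k)$ for each variable $v$, and each clause with $r$ selected spare items is supported by exactly $r+1$ selected items. All proper selections have the same weight, and exchanges preserve properness. We represent a satisfying assignment by the proper selection that contains $(v,p)$ if $v$ is true, $(v,-q)$ if $v$ is false, and the first spare items of each clause, in the required number. Let $x^0,x^1$ represent $f^0,f^1$.

Given a sequence of exchanges from $x^0$ to $x^1$, let the sign of $k$ in the selected item $(v,k)$ give the value of $v$. When $k=0$, the variable keeps its previous value. Each clause is supported at all times, hence satisfied. So $f^0$ and $f^1$ are connected.

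Conversely, consider two satisfying assignments that differ only on $v$. Decrease $k$ from $p$ to $-q$, one unit at a time. When $(v,k)$ stops supporting a clause, another variable supports it, so a spare item is selected and we remove the last one. When $(v,k)$ starts supporting a clause, at most two other variables do, so a spare item is available and we add the first one. These exchanges join the two representations.
\end{proof}

\begin{lemma}\label{lem:twozones}
\exch{} is PSPACE-hard when $m=2$ and each item belongs to a zone.
\end{lemma}

\begin{proof}
Take a polynomial-size circuit of NAND gates that accepts $(y,y')$ if and only if $y$ and $y'$ satisfy $F$ and differ on at most one variable. We may assume that each input feeds a gate. We use the standard encoding of a circuit by equations. There is an item for each input. A gate with inputs $a,b$ gets an item $c$ for its output, an auxiliary item $c'$, and the equation
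\[ a+b+2c+c'=3 .\]
Over $\{0,1\}$, this equation forces $c=\mathrm{NAND}(a,b)$ and determines $c'$. One more equation sets the output to $1$. Thus solutions correspond bijectively to accepted pairs.

Let $Z_1$ contain all items but those of $y'$, and $Z_2$ all items but those of $y$. Let $x^0,x^1$ correspond to $(f^0,f^0)$ and $(f^1,f^1)$. A flip from $f$ to $f'$ is simulated by the exchanges $(f,f)\to(f',f)\to(f',f')$. Conversely, an exchange keeps $y$ or $y'$, and the two assignments of an accepted pair are connected. So every assignment met along a sequence of exchanges is connected to $f^0$.
\end{proof}

\section{The chain}\label{sec:chain}

We now turn an instance of \exch{} into a closed chain. The same construction serves for the three theorems.

Let $D$ be the unit disk and $e(\theta)=(\cos\theta,\sin\theta)$. An angle $\theta$ is \emph{admissible} if $e(\theta/2)$ is rational. Then $e(\theta)$ and the chord length $2|\sin(\theta/2)|$ are rational too. Admissible angles form an additive group, which contains $4\arctan r$ for every rational $r$. We will only combine polynomially many such angles, with polynomially bounded integer coefficients, and each $r$ will have polynomially many bits. So all lengths and coordinates below can be computed in polynomial time.

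\subsection{Construction}

\paragraph*{Angles of the items.}
Given angles $\alpha_1,\ldots,\alpha_n$, we write
\[ \alpha=\sum_i\alpha_i \qquad\text{and}\qquad S(x)=\sum_i(2x_i-1)\alpha_i . \]

\begin{lemma}\label{lem:angles}
Given a rational $\mu\in(0,1)$, we can compute admissible angles $\delta>0$ and $\alpha_1,\ldots,\alpha_n\ge\delta$ such that $\alpha\le\mu$ and, for $x\in\{0,1\}^n$,
\[ S(x)=S(x^0)\ \text{ if $x$ is a solution},\qquad |S(x)-S(x^0)|\ge\delta\ \text{ otherwise.} \]
If $d=1$, then $\delta\ge\mu/(16n)$ and $\alpha_i\in\{\delta,2\delta,3\delta,4\delta\}$.
\end{lemma}

\begin{proof}
For $1\le k\le d$, let $\omega_k=4\arctan(\mu/(32n)^k)$. Set $\delta=\omega_d$ and $\alpha_i=\sum_kA_{ki}\omega_k$. Since $r/2\le\arctan r\le r$ on $[0,1]$, we have $\omega_{k+1}\le\omega_k/(16n)$ and $\alpha\le8n\omega_1\le\mu$. The statement for $d=1$ follows as well.

Let $z=A(x-x^0)$, so that $|z_k|\le4n$ and $S(x)-S(x^0)=2\sum_kz_k\omega_k$. If $z\neq0$ and $z_k$ is its first nonzero entry, the later terms of this last sum add up to at most $\omega_k/2$ in absolute value. Hence $|S(x)-S(x^0)|\ge\omega_k\ge\delta$.
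\end{proof}

\paragraph*{Layouts.}
A \emph{layout} consists of an admissible angle $\gamma\in(0,1/10)$, an even integer $N$, admissible \emph{home angles} $a_0,\ldots,a_{N-1}\in[-2/5,2/5]$, and distinct even indices $j(1),\ldots,j(n)$. Indices are taken modulo $N$. We require
\[ a_{j+1}=a_j\ \text{ if $j=j(i)$ for some item $i$},\qquad |a_{j+1}-a_j|\ge\gamma\ \text{ otherwise.} \]
In the rest of the section we fix a layout, angles given by Lemma~\ref{lem:angles}, and two tolerances $u>0$ and $\eta\ge0$ such that
\begin{equation}\label{eq:param}
\alpha\le u,\qquad 100N\sqrt u\le\gamma,\qquad 10N\sqrt\eta<\delta .
\end{equation}
In particular $\eta<\delta\le u<10^{-6}$.

\paragraph*{Links.}
The joints are $p_j$ and $q_j$ for $0\le j<N$. The \emph{bar} $j$ is a link $p_jq_j$ of length $2$. The \emph{connector} $j$ is the link $q_jq_{j+1}$ if $j$ is even, and $p_jp_{j+1}$ if $j$ is odd. This gives the closed chain
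\[ p_0\,q_0\,q_1\,p_1\,p_2\,q_2\,q_3\cdots q_{N-1}\,p_{N-1}\,p_0 . \]
The connector $j(i)$ is the \emph{switch} of item $i$, and the bars $j(i)$ and $j(i)+1$ are the \emph{bars of $i$}. All other connectors are \emph{spacers}. For $x\in[0,1]^n$, let
\[
\beta_j(x)=\begin{cases}
(2x_i-1)\alpha_i & \text{if } j=j(i),\\
a_0-a_{N-1}-S(x^0) & \text{if } j=N-1,\\
a_{j+1}-a_j & \text{otherwise.}
\end{cases}
\]
For $x\in\{0,1\}^n$, the value $|\beta_j|=|\beta_j(x)|$ does not depend on $x$. We give the connector $j$ the length $2\sin(|\beta_j|/2)$. Every spacer satisfies $\gamma-\alpha\le|\beta_j|\le1$, and
\begin{equation}\label{eq:sum}
\sum_j\beta_j(x)=S(x)-S(x^0).
\end{equation}

\paragraph*{Standard configurations.}
For a real $t$ and $0\le j<N$, let $\theta_j(t,x)=t+a_0+\sum_{k<j}\beta_k(x)$. This angle is within $\alpha$ of $t+a_j$. If $x$ is a solution, the sum~\eqref{eq:sum} vanishes, so that
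\[ p_j=e(\theta_j(t,x)),\qquad q_j=-p_j \]
defines a configuration. We denote it by $\Conf(t,x)$. Changing $t$ rotates it about the origin. In all our reductions, the two given configurations are $\Conf(\gamma/2,x^0)$ and $\Conf(\gamma/2,x^1)$.

\subsection{Turning the switches}

The next lemma says that a switch can be turned if one joint is allowed to leave the disk slightly.

\begin{lemma}\label{lem:turn}
Let $x,x'$ be solutions, let $I$ be the set of items on which they differ, and let $t$ be a real. There is a motion from $\Conf(t,x)$ to $\Conf(t,x')$ such that:
\begin{itemize}
\item for $i\in I$, the joint $p_{j(i)+1}$ stays within distance $5\alpha$ of $e(t+a_{j(i)})$;
\item every other joint $p_j$ or $q_j$ stays in $D$, within distance $2\alpha$ of $e(t+a_j)$ or $-e(t+a_j)$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $x(s)=(1-s)x+sx'$ and $\theta_j=\theta_j(t,x(s))$. The sum~\eqref{eq:sum} is zero for all $s$. Put $p_j=e(\theta_j)$ and $q_j=-p_j$ for all bars but the bars $j(i)+1$ with $i\in I$. All links between these joints have the right length. The remaining bars have odd indices, so no two are consecutive and we can place them independently.

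Let $i\in I$ and $j=j(i)$. Consider the circle centered at $q_j$ whose radius is the length of the switch. It meets the unit circle at the two points $-e(\theta_j\pm\alpha_i)$. In a frame rotating with $q_j$, move $q_{j+1}$ from one of these points to the other, along the arc contained in $D$. We choose the direction so that $q_{j+1}$ has the required positions at $s=0$ and $s=1$.

It remains to place $p_{j+1}$. Let $\bar p=e(\theta_{j+1})$, and note that $|q_{j+1}+\bar p|\le2\alpha$. The connector $j+1$ is a spacer. Its length $g$ is at least $\gamma/2$, and $|\bar p-p_{j+2}|=g$. Parametrize the circle of center $p_{j+2}$ and radius $g$ by arc length as $y(\tau)$, with $y(0)=\bar p$. For a suitable orientation, the angle between $y'(0)$ and $\bar p$ is $|\beta_{j+1}|/2\le1/2$.

For $|\tau|\le4\alpha$, the tangent $y'(\tau)$ has turned by at most $8\alpha/\gamma<1/10$. Moreover $y(\tau)-q_{j+1}$ is within distance $6\alpha$ of $2\bar p$, so it makes an angle less than $1/10$ with $\bar p$. Therefore $f(\tau)=|y(\tau)-q_{j+1}|$ has derivative at least $\cos(7/10)>1/2$ on $[-4\alpha,4\alpha]$. Since $|f(0)-2|\le2\alpha$, there is a unique $\tau$ in this interval with $f(\tau)=2$. It depends continuously on $s$, and is zero for $s=0$ and $s=1$. We set $p_{j+1}=y(\tau)$.
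\end{proof}

\subsection{Reading a motion}

Consider a motion that starts at $\Conf(\gamma/2,x^0)$ and in which all joints have norm at most $1+u$. Every joint is an end of a bar, so it has norm at least $1-u$. Let $\varphi(p_j)$ and $\varphi(q_j)$ be the polar angles of $p_j$ and of $-q_j$. We choose them as continuous real functions of time, with initial value $\theta_j(\gamma/2,x^0)$.

The \emph{phase} is $t=\varphi(p_0)-a_0$. For the connector $j$, let $\Delta_j$ be the value of $\varphi$ at its end on bar $j+1$, minus the value at its end on bar $j$. Initially $\Delta_j=\beta_j(x^0)$ for all $j$. A bar is \emph{tight} if both its ends have norm at most $1+\eta$.

\begin{lemma}\label{lem:read}
The following holds at every moment of such a motion, for $0\le v\le u$.
\begin{enumerate}[(a)]
\item If both ends of the bar $j$ have norm at most $1+v$, then they have norm at least $1-v$, and $|\varphi(p_j)-\varphi(q_j)|\le6\sqrt v$.
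\item If both ends of the connector $j$ have norm in $[1-v,1+v]$, then $\big||\Delta_j|-|\beta_j|\big|\le3v$. For a spacer, $|\Delta_j-\beta_j|\le3v$.
\item Each end $w$ of the bar $j$ satisfies $|\varphi(w)-t-a_j|\le\gamma/10$.
\item If both bars of the item $i$ are tight, then $\Delta_{j(i)}\neq0$.
\item If all bars are tight, let $x_i=1$ when $\Delta_{j(i)}>0$ and $x_i=0$ otherwise. Then $x$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound on the norms in (a) is the triangle inequality. Let $\vartheta\in[0,\pi]$ be the angle between $p_j$ and $-q_j$. From $|p_j-q_j|=2$ we get
\[ \sin^2\frac{\vartheta}{2}=\frac{(|p_j|+|q_j|)^2-4}{4|p_j||q_j|}\le\frac{2v+v^2}{(1-v)^2}\le3v , \]
and so $\vartheta\le\pi\sqrt{3v}\le6\sqrt v$.

Now project the ends of a connector radially on the unit circle. Their distance changes by at most $2v$, and it is at most $1$ before and after. The function $c\mapsto2\arcsin(c/2)$ has derivative less than $3/2$ on $[0,1]$. So the angle between the two ends is within $3v$ of $|\beta_j|$.

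With $v=u$, these two bounds hold at all times. Hence the differences of $\varphi$ along links never reach $\pm\pi$, and their absolute values are the angles just estimated. For a spacer we have $|\beta_j|>3u$, so $\Delta_j$ never vanishes and keeps its initial sign. This proves (a) and (b).

For (c), follow the chain from $p_0$ to $w$ without using the connector $N-1$, and add up (a) and (b) with $v=u$. The total error is at most $N(6\sqrt u+3u)+\alpha\le10N\sqrt u\le\gamma/10$.

For (d), we get $|\Delta_{j(i)}|\ge\alpha_i-3\eta>0$ from (a) and (b) with $v=\eta$.

Finally, assume that all bars are tight. Then $|\Delta_j-\beta_j(x)|\le3\eta$ for every $j$. The differences of $\varphi$ along the closed chain add up to zero. By (a) and~\eqref{eq:sum},
\[ |S(x)-S(x^0)|\le N(6\sqrt\eta+3\eta)<\delta , \]
and $x$ is a solution by Lemma~\ref{lem:angles}.
\end{proof}

We call $x$ in (e) the solution \emph{read} at that moment. In the configuration $\Conf(\gamma/2,x^1)$ we read $x^1$. By (d) and continuity, if the bars of $i$ stay tight between two moments at which solutions are read, these solutions agree on $i$.

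\section{Convex polygons}\label{sec:polygon}

Here we prove Theorems~\ref{th:polygon} and~\ref{th:dense}. Take an instance of \exch{} with $d=1$, which is hard by Lemma~\ref{lem:onerow}. We may assume $n\ge2$ and $m\ge1$.

\paragraph*{Positions of the bumps.}
Let
\[ c_i=m(i+2ni^2),\qquad B=\{c_i+z \,:\, 1\le z\le m,\ i\in Z_z\},\qquad M=c_n+m . \]
The item $i$ will have home angle $c_i\gamma$, and there will be a bump at the angle $b\gamma$ for each $b\in B$. So all items of $Z_z$ are in bumps at the phase $z\gamma$. We first check that there is no harmful coincidence.

\begin{lemma}\label{lem:sidon}
For an integer $\tau$, let $L(\tau)=\{i : c_i+\tau\in B\}$. Either $|L(\tau)|\le1$, or $1\le\tau\le m$ and $L(\tau)\subseteq Z_\tau$.
\end{lemma}

\begin{proof}
Let $i\neq i'$ be in $L(\tau)$. Write $c_i+\tau=c_k+z$ and $c_{i'}+\tau=c_{k'}+z'$, with $k\in Z_z$ and $k'\in Z_{z'}$. Then $c_i+c_{k'}-c_{i'}-c_k=z-z'$. The left side is a multiple of $m$ and $|z-z'|<m$, so both sides are zero. As $|i+k'-i'-k|<2n$, we get $i+k'=i'+k$ and $i^2+k'^2=i'^2+k^2$. Thus $\{i,k'\}=\{i',k\}$, and $i=k$. It follows that $\tau=z$ and $i\in Z_\tau$.
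\end{proof}

\paragraph*{The layout.}
Let $\Lambda\ge100$ be an integer constant and $\gamma=4\arctan(1/(\Lambda M))$. We set $a_j=\ell_j\gamma$, where the cyclic sequence of integers $\ell_j$ is built as follows. Write $c_1$ twice, walk monotonically to $c_2$, repeat $c_2$, and so on. After repeating $c_n$, walk back to the first term. Each walk makes unit steps, except that one step has size $2$ if the distance is even.

Each walk then has an odd number of steps. So $N$ is even, and each repetition starts at an even index, which we take as $j(i)$. We have $N\le3M$ and $0\le\ell_j\le M$. Let
\[ u=(50\Lambda MN)^{-2},\qquad \mu=u/10,\qquad h=u/2,\qquad \eta=\Big(\frac{\mu}{200nN}\Big)^2 , \]
and apply Lemma~\ref{lem:angles} with $\mu$. Then~\eqref{eq:param} holds, $5\alpha\le h$, and $1/\eta$ is polynomially bounded.

The chain has at most eight lengths: one for the bars, four for the switches, one for the spacer $N-1$, and two for the other spacers.

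\begin{lemma}\label{lem:criterion}
Let $K$ be a convex region with the following properties.
\begin{enumerate}[(i)]
\item $K$ contains all points of $D$ in the strip $\Sigma=\mathbb{R}\times[-8/\Lambda,8/\Lambda]$. For each $b\in B$, it contains the disk of radius $h$ centered at $e(b\gamma)$.
\item Every end $w$ of a segment of length $2$ in $K$ has norm at most $1+u$. If $|w|>1+\eta$, the polar angle of $w$ is within $\gamma/10$ of $b\gamma$ for some $b\in B$.
\end{enumerate}
Then a motion in $K$ joins $\Conf(\gamma/2,x^0)$ to $\Conf(\gamma/2,x^1)$ if and only if the instance of \exch{} is positive.
\end{lemma}

\begin{proof}
To simulate an exchange from $x$ to $x'$ in $Z_z$, rotate $\Conf(\gamma/2,x)$ to $\Conf(z\gamma,x)$, apply Lemma~\ref{lem:turn}, and rotate back. All angles $t+a_j$ involved lie in $[0,M\gamma]$, and $M\gamma\le4/\Lambda$. Moreover $c_i+z\in B$ for $i\in Z_z$. So by (i) the motion stays in $K$.

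Conversely, consider a motion in $K$ between the two configurations. By (ii), Lemma~\ref{lem:read} applies. Let
\[ T=\{\tau\gamma+k\pi \,:\, \tau,k\in\mathbb{Z},\ |\tau|\le M\} . \]
Distinct pairs $(\tau,k)$ give points at distance at least $\gamma$. If the bar $j$ is not tight, then (ii) and Lemma~\ref{lem:read}(c) show that
\begin{equation}\label{eq:loose}
|t-(b-\ell_j)\gamma-k\pi|\le\gamma/5\quad\text{for some } b\in B \text{ and } k\in\mathbb{Z}.
\end{equation}
Call a moment \emph{calm} if the phase is at distance at least $\gamma/4$ from $T$. The first and last moments are calm. By~\eqref{eq:loose}, all bars are tight at a calm moment, so we read a solution.

To go from a distance less than $\gamma/4$ of one point of $T$ to such a distance of another, the phase must cross a calm interval of length at least $\gamma/2$. By uniform continuity, we can therefore cut the motion at calm moments into finitely many pieces, in each of which the phase comes that close to at most one point $\tau\gamma+k\pi$ of $T$.

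Consider one piece. If there is no such point, all bars stay tight and the solution does not change. Otherwise, by~\eqref{eq:loose}, the bars of every item outside $L(\tau)$ stay tight. So the solutions read at the two ends of the piece differ only inside $L(\tau)$. Two solutions cannot differ on exactly one item, since $A$ has no zero column. By Lemma~\ref{lem:sidon}, they are equal or related by an exchange. Hence exchanges transform $x^0$ into $x^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polygon}]
Draw tangents to $D$ at $O(\eta^{-1/2})$ rational points of the unit circle, with angular gaps at most $\sqrt\eta$. They bound a polygon $Q$ with $D\subseteq Q\subseteq(1+\eta)D$. Let $P$ be the convex hull of $Q$ and of the points
\[ r_b=e(b\gamma)/(1-h),\qquad b\in B . \]
This rational polygon can be computed in polynomial time, and it lies in $(1+u)D$.

The homothety of center $r_b$ and ratio $h$ maps $D$ to the disk of radius $h$ centered at $e(b\gamma)$. So $P$ satisfies (i).

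The convex hull of $(1+\eta)D$ and $r_b$ is this disk together with a cap, whose polar angles are within $\arccos(1-h)\le3\sqrt h\le\gamma/20$ of $b\gamma$. These caps lie in disjoint sectors and are bounded by tangents to the disk. So their union with the disk is convex, and it contains $P$. Thus every point of $P$ of norm more than $1+\eta$ has polar angle within $\gamma/20$ of some $b\gamma$. In particular (ii) holds, and Lemma~\ref{lem:criterion} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Approximating $C$ first, we may assume that it is a rational polygon. Prolong a diameter of $C$ by $\varepsilon/4$ at both ends, to points $o$ and $o'$. Then $oo'$ is the only diameter of $C'=\mathrm{conv}(C\cup\{o,o'\})$. This remains true after a small perturbation, so we may assume that $o$, $o'$ and $|o-o'|$ are rational. After a rational similarity, $o=(1,0)$ and $o'=(-1,0)$. The polygon $C$ then lies in the open strip $(-1,1)\times\mathbb{R}$.

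Let $P$ be the polygon of the previous proof, and let $K=\mathrm{conv}(C\cup(P\cap\Sigma))$. It satisfies (i). When $\Lambda$ grows, $K$ tends to $C'$, uniformly over all instances. So for a large constant $\Lambda$, the polygon $K$ is close enough to $C$. By compactness, the ends of all segments of length $2$ in $K$ are also as close as we wish to $o$ or $o'$. Hence there is a constant $\kappa>0$, independent of $\Lambda$ once $\Lambda$ is large, such that $\langle c,w/|w|\rangle\le1-\kappa$ for every such end $w$ and every $c\in C$.

Let $w$ be such an end with $|w|>1+\eta$. Write $w=(1-\lambda)y+\lambda c$ with $y\in P$, $c\in C$ and $\lambda\in[0,1]$. Taking the scalar product with $w/|w|$ gives
\[ |w|\le(1-\lambda)|y|+\lambda(1-\kappa). \]
Therefore $1+\eta<|w|\le|y|\le1+u$ and $\lambda\le u/\kappa$. The polar angle of $y$ is within $\gamma/20$ of some $b\gamma$, and $|w-y|\le3u/\kappa$. Since $u\le\gamma^2$, the polar angles of $w$ and $y$ differ by at most $\gamma/20$ when $\Lambda$ is large. So (ii) holds, and Lemma~\ref{lem:criterion} applies.
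\end{proof}

\section{A fixed region}\label{sec:fixed}

We finally prove Theorem~\ref{th:fixed}. In a fixed region the bumps have constant size, and a bar that went far into one would no longer be held. We prevent this by adding bars that cannot rotate past a flat side.

\paragraph*{The region.}
Let $\gamma=4\arctan(1/100)$. Start from $D$. For each of the intervals $(-\gamma,0)$ and $(\gamma,2\gamma)$, replace the corresponding arc of the boundary by the two tangents at its ends. We call these two intervals the \emph{ears}. Then replace the arc from $e(6\gamma)$ to $e(7\gamma)$ by its chord. The resulting region $K_0$ is convex and has a rational description. We use three of its properties.
\begin{itemize}
\item A point of $K_0$ whose polar angle is not in an ear has norm at most $1$.
\item A point of $K_0$ whose polar angle is in an ear, at distance at most $\sigma\le\gamma$ from one of its ends, has norm at most $1/\cos\sigma$.
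\item A point of $K_0$ of norm $1$ has no polar angle in $(6\gamma,7\gamma)$.
\end{itemize}

\paragraph*{The layout.}
Take an instance of \exch{} as in Lemma~\ref{lem:twozones}. Let $N=4n$ and $j(i)=4i-4$. Choose an admissible angle $\rho>0$ with $400N\rho\le\gamma$ and $1/\rho$ polynomially bounded. The two bars of the item $i$ have home angle
\[ 0\ \text{ if } i\in Z_1\cap Z_2,\qquad 2\gamma\ \text{ if } i\notin Z_2,\qquad -2\gamma\ \text{ if } i\notin Z_1 . \]
They are followed by two bars called \emph{guards}, with
\[ a_{4i-2}=5\gamma-\rho,\qquad a_{4i-1}=7\gamma+\rho . \]
Note that for each bar $j$ of an item, a spacer joins $p_j$ to the end $p_{j\pm1}$ of a guard. Let $u=10\rho^2$ and $\eta=0$, and apply Lemma~\ref{lem:angles} so that $\alpha\le\rho^2/200$. Then~\eqref{eq:param} holds.

\begin{lemma}\label{lem:fixed1}
If the instance is positive, a motion in $K_0$ joins $\Conf(\gamma/2,x^0)$ to $\Conf(\gamma/2,x^1)$.
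\end{lemma}

\begin{proof}
To simulate an exchange, rotate to $t=-\rho/2$ if it is in $Z_1$, and to $t=\gamma+\rho/2$ if it is in $Z_2$. Apply Lemma~\ref{lem:turn}, and rotate back.

For $-\rho/2\le t\le\gamma+\rho/2$, every angle $t+a_j$ is at distance at least $\rho/2$ from $(6\gamma,7\gamma)$. So the joints that stay in $D$ also stay in $K_0$. At the chosen value of $t$, and for each item $i$ of the zone, the angle $t+a_{j(i)}$ lies in an ear, at distance $\rho/2$ from one of its ends. The point $e(t+a_{j(i)})$ is then at distance $1-\cos(\rho/2)\ge\rho^2/10>5\alpha$ from the boundary of $K_0$. So the other joints stay in $K_0$ too.
\end{proof}

\begin{lemma}\label{lem:fixed2}
If a motion in $K_0$ joins $\Conf(\gamma/2,x^0)$ to $\Conf(\gamma/2,x^1)$, the instance is positive.
\end{lemma}

\begin{proof}
We first show that the guards keep the chain close to the disk.

\begin{claim}\label{clm:guard}
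During the whole motion, all joints have norm less than $1+u$, and $-\gamma/4<t<5\gamma/4$.
\end{claim}

\begin{proof}
Assume not, and stop the motion at the first moment when one of these inequalities fails. Up to this moment their non-strict versions hold, so Lemma~\ref{lem:read} applies. By (c), every joint $q_j$ has polar angle within $9\gamma$ of $\pi$, and the end $p_j$ of every guard has polar angle in $[4\gamma,9\gamma]$. All these joints lie in $D$. So each guard is a diameter of $D$, and $\varphi$ has the same value at its two ends.

A guard therefore never has its angle in $(6\gamma,7\gamma)$. By continuity,
\[ \varphi(p_{4i-2})\le6\gamma\qquad\text{and}\qquad\varphi(p_{4i-1})\ge7\gamma . \]
By Lemma~\ref{lem:read}(b) with $v=0$, these two angles differ by exactly $2\gamma+2\rho$. Hence $\varphi(p_j)-a_j\in[-\rho,\gamma+\rho]$ for every guard $j$.

Now let $j$ be a bar of an item, and consider the spacer that joins $p_j$ to a guard. Its angle $\beta$ is within $\alpha$ of the difference of the home angles. Since $3u+\alpha\le\rho$, Lemma~\ref{lem:read}(b) gives
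\[ \varphi(p_j)-a_j\in[-2\rho,\gamma+2\rho]. \]
For $j=0$, this shows that $-\gamma/4<t<5\gamma/4$. As $a_j\in\{-2\gamma,0,2\gamma\}$, it also shows that if $\varphi(p_j)$ lies in an ear, it is within $2\rho$ of one of its ends. So $|p_j|\le1/\cos2\rho<1+u$. Thus all the strict inequalities hold at the last moment, a contradiction.
\end{proof}

By Claim~\ref{clm:guard}, Lemma~\ref{lem:read} applies to the whole motion. As in the proof of the claim, the guards are always tight and the joints $q_j$ always lie in $D$. Comparing Lemma~\ref{lem:read}(c) with the positions of the ears, we obtain:
\begin{itemize}
\item if $t\le3\gamma/4$, the bars of the items outside $Z_1$ are tight;
\item if $t\ge\gamma/4$, the bars of the items outside $Z_2$ are tight;
\item if $t=\gamma/2$, all bars are tight.
\end{itemize}
The phase is $\gamma/2$ at both ends of the motion. By uniform continuity, we can cut the motion at moments of phase $\gamma/2$ into finitely many pieces, in each of which either $t\le3\gamma/4$ throughout or $t\ge\gamma/4$ throughout. The solutions read at the two ends of a piece differ only inside $Z_1$ in the first case, and only inside $Z_2$ in the second. So exchanges transform $x^0$ into $x^1$.
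\end{proof}

Lemmas~\ref{lem:twozones},~\ref{lem:fixed1} and~\ref{lem:fixed2} together prove Theorem~\ref{th:fixed}.

\begin{thebibliography}{99}

\bibitem{AKRW04}
H.~Alt, C.~Knauer, G.~Rote, and S.~Whitesides.
On the complexity of the linkage reconfiguration problem.
In \emph{Towards a Theory of Geometric Graphs}, Contemporary Mathematics 342, 2004.

\bibitem{Can88}
J.~Canny.
Some algebraic and geometric computations in PSPACE.
In \emph{Proc. 20th ACM Symposium on Theory of Computing}, 1988.

\bibitem{CDEHW20}
J.~Cardinal, E.~D. Demaine, D.~Eppstein, R.~A. Hearn, and A.~Winslow.
Reconfiguration of satisfying assignments and subset sums: easy to find, hard to connect.
\emph{Theoretical Computer Science}, 806, 2020. arXiv:1805.04055.

\bibitem{CD17}
R.~Connelly and E.~D. Demaine.
Geometry and topology of polygonal linkages.
In \emph{Handbook of Discrete and Computational Geometry}, third edition, chapter~9. CRC Press, 2017.

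\bibitem{DHNS26}
T.~Depian, C.~Haase, M.~N\"ollenburg, and A.~Schulz.
Realizing planar linkages in polygonal domains.
arXiv:2604.05786, 2026.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science}, 343, 2005.

\bibitem{HJW84}
J.~Hopcroft, D.~Joseph, and S.~Whitesides.
Movement problems for 2-dimensional linkages.
\emph{SIAM Journal on Computing}, 13, 1984.

\bibitem{HJW85}
J.~Hopcroft, D.~Joseph, and S.~Whitesides.
On the movement of robot arms in 2-dimensional bounded regions.
\emph{SIAM Journal on Computing}, 14, 1985.

\bibitem{JP85}
D.~A. Joseph and W.~H. Plantinga.
On the complexity of reachability and motion planning questions.
In \emph{Proc. 1st Symposium on Computational Geometry}, 1985.

\bibitem{Kan92}
V.~Kantabutra.
Motions of a short-linked robot arm in a square.
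\emph{Discrete \& Computational Geometry}, 7, 1992.

\bibitem{Kan97}
V.~Kantabutra.
Reaching a point with an unanchored robot arm in a square.
\emph{International Journal of Computational Geometry \& Applications}, 7, 1997.

\bibitem{KK86}
V.~Kantabutra and S.~R. Kosaraju.
New algorithms for multilink robot arms.
\emph{Journal of Computer and System Sciences}, 32, 1986.

\bibitem{KSW96}
M.~van Kreveld, J.~Snoeyink, and S.~Whitesides.
Folding rulers inside triangles.
\emph{Discrete \& Computational Geometry}, 15, 1996.

\bibitem{LW95}
W.~J. Lenhart and S.~H. Whitesides.
Reconfiguring closed polygonal chains in Euclidean $d$-space.
\emph{Discrete \& Computational Geometry}, 13:123--140, 1995.

\bibitem{Whi01}
S.~Whitesides.
Chain reconfiguration: the ins and outs, ups and downs of moving polygons and polygonal linkages.
In \emph{Proc. ISAAC}, 2001.

\bibitem{WP96}
S.~Whitesides and N.~Pei.
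On the reconfiguration of chains.
In \emph{Proc. COCOON}, 1996.

\end{thebibliography}

\end{document}
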